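\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mU}{\langle U\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{The first law for constrained entropic variational problems, without differentiability or concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual derivation of $dS=\beta\,d\mU$ for generalized entropies differentiates the stationary distribution with respect to $\beta$. We prove the law without this step. It holds for every $C^1$ entropy of trace form, along every pointwise continuous, dominated family of stationary distributions on which $\beta$ is continuous and of bounded variation. The entropy need not be concave, the distributions need not be maximizers, the state space is arbitrary, and nothing is assumed about the normalization multiplier. The condition on $\beta$ cannot be dropped: without it, every continuous curve in the energy--entropy plane is traced by the stationary distributions of some trace-form entropy. Thus the canonical form of the law is universal in this class, while the microcanonical form $dS/d\mU=\beta$ is not.
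\end{abstract}
\maketitle

\section{Introduction}

A generalized entropy is of use in statistical mechanics to the extent that it reproduces the structure of thermodynamics. The central piece of that structure is the first law,
\be \frac{dS}{d\beta}=\beta\,\frac{d\mU}{d\beta}, \label{law}\ee
with $S$ the entropy, $\mU$ the mean energy and $\beta$ its Lagrange multiplier. Plastino, Plastino and Rocca \cite{PPR}, following \cite{PP,Mendes,Curado}, derived (\ref{law}) for an arbitrary functional extremized under an arbitrary constraint; see also \cite{Yamano,SMW}. Their argument applies the chain rule to the stationary distribution $f$ and to the normalization multiplier $a$. It therefore presupposes that both are differentiable functions of $\beta$.

This hypothesis can be traded for others. For global maximizers one has the envelope theorem of Milgrom and Segal \cite{MS}, and for concave entropies one has convex duality \cite{CM}. Blot and Yilmaz \cite{BY} dispense with differentiability of the multipliers, but keep directional differentiability of the solution. Bolte, Pauwels and Traor\'e \cite{BPT} dispense with both, for global optimizers of finite-dimensional problems with semialgebraic or definable data. A recent treatment of Tsallis' entropy with general escort constraints \cite{DT} obtains the Clausius relation for a differentiable value function. None of these results covers a general branch of stationary states, which need be neither optimal nor differentiable.

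For arbitrary functionals no such extension is possible. Whitney \cite{Whitney} found a $C^1$ function of two variables that is not constant on an arc of critical points. Read as the entropy of a three-level system, it changes along a continuous family of stationary states with $\beta=0$. Nor can one appeal to the Morse--Sard theorem for entropies of trace form. That theorem fails already for $C^1$ sums $R_1(p_1)+R_2(p_2)$ \cite{Grinberg}, and for smooth functionals in infinite dimension \cite{Kupka}.

\subsection{An example in which the law fails}

Even a polynomial entropy calls for some care. Let $S=\int_0^2R(f)\,dx$ with $R'(p)=(p-\frac14)(\frac34-p)$. Let $U=0$ on $[0,1]$ and $U=1$ on $(1,2]$. For $\frac12<g<\frac34$ put $\varphi=\frac32-2g$ and
\be f=\tfrac34\ \text{ on }[0,\varphi],\qquad f=\tfrac14\ \text{ on }(\varphi,1],\qquad f=g\ \text{ on }(1,2]. \ee
This density is normalized and satisfies $R'(f)=a+\beta U$, with $a=0$ and $\beta=R'(g)$. The family can be parametrized by $\beta$ and is continuous in $L^1$. Since $\mU=g$ and $R(\frac34)-R(\frac14)=\frac1{48}$, we find
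\be \frac{dS}{d\beta}=\Big(\beta-\frac1{24}\Big)\frac{d\mU}{d\beta}. \label{fail}\ee
The extra term is the driving force on a moving interface, familiar from continuum mechanics \cite{AK}. It appears because $f(x)$ jumps when the interface passes $x$.

\subsection{Goal and plan}

We show that pointwise continuity, with an integrability condition, is enough for the first law in the form
\be S(t)-S(s)=\int_s^t\beta\,d\mU, \label{intlaw}\ee
provided $\beta$ is continuous and of bounded variation along the family. This proviso is automatic when $\beta$ is itself the parameter, as in (\ref{law}). Section II proves the general statement, Theorem 1. Section III applies it to entropies of trace form, and Section IV to entropies lacking trace form. Section V proves Theorem 2: if $\beta$ is merely continuous, entropy and energy obey no relation at all. Conclusions are given in Section VI.

\section{The general variational problem along a continuous family}

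\subsection{The play operator: a reminder}

Fix $\epsilon>0$. For a bounded function $g$ on a compact interval, define
\be g^{\to}(t)=\sup_{s\le t}\,\min\Big\{g(s)-\epsilon,\ \inf_{[s,t]}g\Big\},\qquad
g^{\gets}(t)=\sup_{s\ge t}\,\min\Big\{g(s)-\epsilon,\ \inf_{[t,s]}g\Big\},\qquad
Tg=\frac{g^{\to}+g^{\gets}}2. \label{play}\ee
The map $g\mapsto g^\to$ is the play operator of hysteresis theory \cite{KP}, written with a formula of the type found in \cite{KLRS}. It was used for pathwise integration in \cite{Loch}. Averaging a forward and a backward approximation is the idea behind symmetric stochastic integrals \cite{RV}. We need only the following facts, which hold for $g^\gets$ as well.

(P1) We have $g-\epsilon\le g^\to\le g$ and $\|g_1^\to-g_2^\to\|_\infty\le\|g_1-g_2\|_\infty$. Both are immediate from (\ref{play}).

(P2) If $g$ oscillates by less than $\epsilon$ on $[t_1,t_2]$, then $g^\to$ is monotone there, with variation at most $2\epsilon$. Indeed, by (\ref{play}), $g^\to(t)$ is the point nearest to $g^\to(t_1)$ in the interval $[\sup_{[t_1,t]}g-\epsilon,\ \inf_{[t_1,t]}g]$. These intervals are nonempty and shrink as $t$ grows.

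For a continuous function $a$ on $[0,1]$, (P2) shows that $Ta$ has bounded variation. Hence the Riemann--Stieltjes integral
\be \Lambda(p)=\int_0^1 Ta\;dp \label{Lambda}\ee
is a bounded linear functional of $p\in C[0,1]$. It vanishes on constants and depends only on $a$ and $\epsilon$.

Suppose that $a_n\to a$ and $p_n\to p$ uniformly, with $p_n$ continuous and $a_n$ possibly discontinuous. By (P1), $Ta_n\to Ta$ uniformly. By (P2), the variations of $Ta_n$ are bounded for large $n$. Integration by parts then gives
\be \int_0^1Ta_n\,dp_n\longrightarrow\Lambda(p). \label{stab}\ee

\subsection{A chain rule for a single state}

\stat{Lemma 1} {\it Let $I$ be a compact interval of length $\ell$. Let $p:[0,1]\to I$ and $H:[0,1]\times I\to\mathbb R$ be continuous, and put $a(t)=H(t,p(t))$. Suppose that $\sum_k\|H(t_k,\cdot)-H(t_{k-1},\cdot)\|_\infty\le V$ for every partition of $[0,1]$. Then}
\be \Big|\Lambda(p)-\int_{p(0)}^{p(1)}H(0,q)\,dq\Big|\le \ell\,(10V+3\epsilon). \label{chain}\ee

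The bound does not involve the length of the path $p$, which may be infinite.

\medskip\noindent{\it Proof. Step 1: discretization.} Take a partition $0=t_0<\dots<t_n=1$ and a finite grid in $I$ containing its ends. Put $p_k=p(t_k)$, and let $\tilde p$ interpolate these values linearly. Let $H_k$ be the piecewise linear interpolant of $H(t_k,\cdot)$ on the grid. The numbers $\delta_k=\|H_k-H_{k-1}\|_\infty$ satisfy $\sum_k\delta_k\le V$.

Put $\tilde a(t)=H_k(\tilde p(t))$ on $[t_k,t_{k+1})$, the last interval being closed. Below, $k$ always denotes the index of the interval containing $t$. As the partition and the grid are refined, $\tilde p\to p$, $\tilde a\to a$ and $H_0\to H(0,\cdot)$ uniformly. By (\ref{stab}) it suffices to prove (\ref{chain}) for $\tilde p$, $\tilde a$ and $H_0$.

Apply $T$ also to the functions $H_k$ on $I$, and put $P_k(q)=\int_{p_n}^qTH_k$. Then
\be \int_0^1(TH_k)(\tilde p)\,d\tilde p=\sum_{k=0}^{n-1}\big[P_k(p_{k+1})-P_k(p_k)\big]=\int_{p_0}^{p_n}TH_0\,dq+\sum_{k=1}^{n-1}(P_{k-1}-P_k)(p_k). \ee
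By (P1), this differs from $\int_{p_0}^{p_n}H_0\,dq$ by at most $\ell(V+\epsilon)$. It remains to prove
\be \Big|\int_0^1\big[T\tilde a-(TH_k)(\tilde p)\big]\,d\tilde p\Big|\le\ell\,(9V+2\epsilon). \label{remain}\ee

\noindent{\it Step 2: decomposition into levels.} For real $y$ put $u_k=\ind\{H_k^\to>y\}$, $v_k=\ind\{H_k^\gets>y\}$ and
\be \theta(t)=\tfrac12\big(\ind\{\tilde a^\to(t)>y\}+\ind\{\tilde a^\gets(t)>y\}\big),\qquad \chi(t)=\tfrac12(u_k+v_k)(\tilde p(t)). \ee
By Fubini's theorem, the integral in (\ref{remain}) equals $\int dy\int_0^1(\theta-\chi)\,d\tilde p$. We discard the finitely many $y$ for which $y$ or $y+\epsilon$ is the value of some $H_k$ at a grid point, at $p_k$ or at $p_{k+1}$.

Call a value {\it low} if it is $\le y$, {\it high} if it is $>y+\epsilon$, and {\it middle} otherwise. Where $\tilde a$ is low or high, $\theta=\chi$ by (P1). The remaining times form finitely many maximal intervals, which we call {\it excursions}. By (\ref{play}), on an excursion $\tilde a^\to>y$ exactly when the excursion is immediately preceded by high values. Likewise $\tilde a^\gets>y$ exactly when it is immediately followed by high values. So $\theta$ is constant on each excursion.

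If $H_k(q)$ is middle, let $l_k(q)$ and $r_k(q)$ be the ends of the maximal interval around $q$ on which $H_k$ is middle. Otherwise put $l_k(q)=r_k(q)=q$. In the first case $u_k(q)=1$ exactly when $H_k$ is high just to the left of $l_k(q)$. Similarly, $v_k(q)=1$ exactly when $H_k$ is high just to the right of $r_k(q)$.

Call $t_k$, for $1\le k<n$, an {\it event} if at least one of the four indicators
\[ \ind\{H_k>y\},\qquad \ind\{H_k>y+\epsilon\},\qquad u_k,\qquad v_k, \]
evaluated at $p_k$, changes when $k$ is replaced by $k-1$. Let $N(y)$ be the number of events, and put
\be D(y)=\sum_{k=1}^{n-1}\big(|l_k-l_{k-1}|+|r_k-r_{k-1}|\big)(p_k). \ee
Within an excursion, $u_k(\tilde p)$ and $v_k(\tilde p)$ change only at events. The ends $l_k(\tilde p)$ and $r_k(\tilde p)$ change only at partition times.

\medskip\noindent{\it Step 3: the contribution of an excursion.} Suppose first that the closure of the excursion contains no event and neither $0$ nor $1$. Then it starts and ends when $\tilde p$ crosses an end of its current middle interval, and the indicators $u,v$ are constant along it.

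If $\tilde p$ enters and leaves through opposite ends, then $\theta=\frac12(u+v)=\chi$ and the contribution is zero. If it enters and leaves through the left end, then $\theta-\chi=\frac12(u-v)$ is constant. The net displacement of $\tilde p$ is then the sum of the jumps of $l_k(\tilde p)$ during the excursion. The right end is treated in the same way. Altogether, these excursions contribute at most $\frac12D(y)$ in absolute value.

Any other excursion, with $m$ events in its interior, splits into $m+1$ intervals on which $\theta-\chi$ is constant. It contributes at most $(m+1)\ell$. Each event lies in the closure of at most one excursion. Therefore
\be \Big|\int_0^1(\theta-\chi)\,d\tilde p\Big|\le\tfrac12D(y)+\ell\,\big(2N(y)+B(y)\big), \label{level}\ee
where $B(y)$ counts the middle values among $\tilde a(0)$ and $\tilde a(1)$.

\medskip\noindent{\it Step 4: integration over levels.} Clearly $\int B\,dy=2\epsilon$. By (P1), each of the four indicators changes at $t_k$ for a set of $y$ of measure at most $\delta_k$. Hence $\int N\,dy\le4V$.

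For $q<p_k$, apart from the single point $q=l_k(p_k)$, we have $l_k(p_k)<q$ exactly when
\be \max_{[q,p_k]}H_k-\epsilon\le y<\min_{[q,p_k]}H_k. \ee
Both bounds move by at most $\delta_k$ when $H_k$ is replaced by $H_{k-1}$. Integrating over $y$ and then over $q$ gives $\int|l_k-l_{k-1}|(p_k)\,dy\le2\delta_k(p_k-\min I)$. Adding the corresponding bound for $r_k$ gives $\int D\,dy\le2\ell V$. The integral of (\ref{level}) is thus at most $\ell(V+8V+2\epsilon)$, which is (\ref{remain}). QED.

\subsection{The general problem}

Let $(X,\mu)$ be a $\sigma$-finite measure space, discrete or continuous. Consider finitely many functionals
\be J_j[f]=\int R_j(x,f(x))\,d\mu, \ee
with jointly measurable integrands. Each $R_j(x,\cdot)$ is $C^1$ on $(0,\infty)$, and a prime denotes this derivative. Let $f_t$, $0\le t\le1$, be probability densities with all $J_j[f_0]$ finite. We assume the following, for all $x$ outside a null set.

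(i) {\it Continuity.} The map $t\mapsto f_t(x)$ is continuous. If it takes the value $0$, then the $R_j(x,\cdot)$ are $C^1$ on $[0,\infty)$.

(ii) {\it Stationarity.} There are real numbers $\lambda_j(t)$ and $a(t)$, independent of $x$, such that for all $t$
\be \sum_j\lambda_j(t)\,R_j'(x,f_t(x))\le a(t),\qquad\text{with equality if }f_t(x)>0. \label{EL}\ee
The inequality is the usual condition at a cut-off.

(iii) {\it Domination.} Let $\omega(x)$ be the oscillation of $t\mapsto f_t(x)$, and let $K(x)=\max_{j,t}|R_j'(x,f_t(x))|$. Then $\int\omega\,(1+K)\,d\mu<\infty$. This is automatic when $X$ is finite.

\stat{Theorem 1} {\it Assume (i)--(iii), and let the $\lambda_j$ be continuous and of bounded variation. Then the functions $J_j(t)=J_j[f_t]$ are continuous, and for $0\le s<t\le1$}
\be \sum_j\int_s^t\lambda_j\,dJ_j=0. \label{main}\ee

\noindent{\it Proof.} We have $|R_j(x,f_t)-R_j(x,f_s)|\le K\omega$. So the $J_j$ are finite and continuous by dominated convergence, and the Riemann--Stieltjes integrals in (\ref{main}) exist. The function $a$ is continuous: given $t_0$, pick $x$ with $f_{t_0}(x)>0$, and (\ref{EL}) is an equality at $x$ for $t$ near $t_0$.

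Fix $s<t$, and form $\Lambda$ from the restriction of $a$ to $[s,t]$. Let $\omega_{s,t}(x)$ be the oscillation of $f_\tau(x)$ on $[s,t]$, and put $W_{s,t}=\sum_j\Var_{[s,t]}\lambda_j$. We claim that
\be \Big|\Lambda\big(f_\cdot(x)\big)-\sum_j\lambda_j(s)\big[R_j(x,f_t(x))-R_j(x,f_s(x))\big]\Big|\le\omega_{s,t}(x)\,\big(10K(x)W_{s,t}+3\epsilon\big). \label{site}\ee
If $f_\tau(x)>0$ on $[s,t]$, this is Lemma 1 with $p(\tau)=f_\tau(x)$, with $I$ the range of $p$, and with $H(\tau,q)=\sum_j\lambda_j(\tau)R_j'(x,q)$.

Otherwise consider $z(\tau)=a(\tau)-H(\tau,f_\tau(x))$. It is continuous and nonnegative, and it vanishes where $f_\tau(x)>0$. For $\eta>0$ put $p=f_\cdot(x)-\eta z$, and extend $H$ to $q<0$ by $H(\tau,q)=H(\tau,0)-q/\eta$. Then $H(\tau,p(\tau))=a(\tau)$, and the same $V=K(x)W_{s,t}$ is admissible. Apply Lemma 1 and let $\eta\to0$. The integral over negative $q$ is $O(\eta)$, and $p\to f_\cdot(x)$ uniformly, so (\ref{site}) follows.

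We now use normalization. The functional $\Lambda$ is the same for all $x$, and $|f_\tau-f_s|\le\omega$ is integrable. Fubini's theorem gives
\be \int\Lambda\big(f_\cdot(x)\big)\,d\mu=\Lambda\Big(\int (f_\cdot-f_s)\,d\mu\Big)=0. \ee
Integrate (\ref{site}) over $x$ and let $\epsilon\to0$. The result is the fundamental inequality
\be \Big|\sum_j\lambda_j(s)\big[J_j(t)-J_j(s)\big]\Big|\le10\,W_{s,t}\int K\,\omega_{s,t}\,d\mu. \label{fund}\ee
Finally, sum (\ref{fund}) over the intervals of a partition of mesh $\Delta$. The Riemann--Stieltjes sum for (\ref{main}) is then at most $10W_{0,1}\int K(x)\,\omega(x;\Delta)\,d\mu$ in absolute value, where $\omega(x;\Delta)\le\omega(x)$ is the modulus of continuity of $f_\cdot(x)$. This tends to zero with $\Delta$, by (i) and (iii). QED.

\medskip
The closest antecedent known to us is Choquet's theorem that a Whitney arc cannot be the graph of a continuous real function \cite{Choquet}. It concerns one function on the plane. In Theorem 1 the multipliers need not determine $f$, even locally, and the family may move in infinitely many dimensions.

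\section{Entropies of trace form}

Take $S=\int R(x,f)\,d\mu$ and $\mU=\int Uf\,d\mu$, with multipliers $1$ and $-\beta$. The dependence on $x$ allows for relative entropies. Condition (\ref{EL}) reads $R'(x,f)=a+\beta U$ where $f>0$. It gives $K\le C(1+|U|)$ wherever $\omega>0$, so (iii) reduces to
\be \int\omega\,(1+|U|)\,d\mu<\infty. \label{dom}\ee
Theorem 1 now yields (\ref{intlaw}). When $\beta$ is the parameter, it yields more.

\stat{Corollary 1} {\it Let $\beta\mapsto f_\beta$ satisfy (i), (ii) and (\ref{dom}) on a compact interval. Then $\Phi=S-\beta\mU$ is continuously differentiable, with $d\Phi/d\beta=-\mU$. At every $\beta$ where $\mU$ is differentiable, so is $S$, and (\ref{law}) holds.}

\medskip\noindent{\it Proof.} Integration by parts in (\ref{intlaw}) gives $\Phi(\beta_2)-\Phi(\beta_1)=-\int_{\beta_1}^{\beta_2}\mU\,d\beta$, and $\mU$ is continuous. Now differentiate $S=\Phi+\beta\mU$. QED.

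\medskip
This is the trace-form result of \cite{PPR}, without differentiability of $f$ or $a$ and without invertibility of $R'$. It applies to metastable and unstable branches, and through bifurcations. Example (\ref{fail}) shows that (i) cannot be weakened to continuity in $L^1$.

Nonlinear constraints such as $\int f^qU\,d\mu$ \cite{CT} are covered directly by Theorem 1, for any trace-form entropy. So is work. If $U=\sum_k\alpha_k(t)U_k$ with $\alpha_k$ continuous and of bounded variation, the multipliers $-\beta\alpha_k$ give $dS=\beta\,(d\mU-\sum_k\langle U_k\rangle\,d\alpha_k)$ in integrated form.

\section{R\'enyi's entropy and other entropies lacking trace form}

Let the entropy be $F(J_1,\dots,J_m)$ and the constrained quantity be $G(J_1,\dots,J_m)$, with $F$ and $G$ of class $C^2$ near the values taken by the $J_j$. This includes R\'enyi's entropy, the entropies $B(\int R(f)\,d\mu)$ of \cite{PPR}, and the escort average $\int f^qU\,d\mu/\int f^q\,d\mu$ \cite{TMP}. Stationarity at inverse temperature $\beta$ is (\ref{EL}) with
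\be \lambda_j=\partial_jF-\beta\,\partial_jG. \label{eff}\ee

\stat{Corollary 2} {\it Assume (i)--(iii) with the multipliers (\ref{eff}). Suppose that $\beta$ is continuous, and that $\beta$ and the $J_j$ have bounded variation. Then $F(t)-F(s)=\int_s^t\beta\,dG$.}

\medskip\noindent{\it Proof.} The $\lambda_j$ are continuous and of bounded variation. The chain rule for such functions gives $dF-\beta\,dG=\sum_j\lambda_j\,dJ_j$, which vanishes by Theorem 1. QED.

\medskip
The regularity hypothesis now concerns finitely many macroscopic quantities, and not the distribution. Section V\,D shows that it cannot be omitted.

\section{Inverse temperatures of unbounded variation}

Theorem 1 allows one irregular multiplier, $a$. We now show that it does not allow two.

\stat{Theorem 2} {\it Let $E(t)$ and $S(t)$ be arbitrary continuous functions on $[0,1]$. There exist a bounded sequence of energy levels $U_1,U_2,\dots$, a Lipschitz function $R$ on $[0,\infty)$ that is $C^1$ on $(0,\infty)$ with $R(0)=0$, and continuous functions $a(t)$, $\beta(t)$ and $0<p_j(t)\le2^{1-j}$, such that for all $t$ and $j$}
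\be R'(p_j)=a+\beta U_j,\qquad\sum_jp_j=1,\qquad\sum_jU_jp_j=E,\qquad\sum_jR(p_j)=S. \ee

Conditions (i)--(iii) all hold here. Taking $E$ constant and $S(t)=t$ contradicts (\ref{intlaw}). Taking $E(t)=t$ and $S$ nowhere differentiable makes $dS/dE=\beta$ fail at every energy.

The proof alternates two corrections, in the manner of Nash's iteration \cite{Nash}. The first is related to the mountain-climbing problem \cite{Whittaker}.

Put $U_j=1/j$ and $m_j=2^{-j}$. We seek $p_j=m_j+z_j$. A {\it configuration} on a finite set of levels consists of continuous functions $z_j(t)$ and $\xi(t)=(a(t),\beta(t))$, together with bounded, uniformly continuous functions $h_j$ on $\mathbb R$. Write $R_j(z)=\int_0^zh_j$. The {\it defect} and the {\it totals} of the configuration are, respectively,
\be \max_{j,t}\big|h_j(z_j)-a-\beta U_j\big|\qquad\text{and}\qquad\Big(\sum_jz_j,\ \sum_jU_jz_j,\ \sum_jR_j(z_j)\Big). \ee

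\subsection{Removing the defect}

\stat{Lemma 2} {\it For each finite set of at least two levels there is $\gamma\in(0,1]$ with the following property. Let $\rho,\eta>0$, and take a configuration with defect at most $\gamma\rho/4$. Then there is a configuration with zero defect in which $\xi$ and each $h_j$ have changed uniformly by at most $2\rho$, and each $z_j$ and each total by at most $\eta$.}

\medskip\noindent{\it Proof.} Put
\be \nu_j=\frac{(1,U_j)}{\sqrt{1+U_j^2}},\qquad g_j=\frac{h_j}{\sqrt{1+U_j^2}},\qquad\gamma=1-\max_{i\ne j}|\nu_i\cdot\nu_j|,\qquad\delta=\frac{\gamma\rho}4. \ee
The energies are distinct, so $\gamma>0$. By hypothesis $|g_j(z_j)-\nu_j\cdot\xi|\le\delta$.

Take $w>0$ so small that each $g_j$ varies by at most $\delta$ over a distance $2w$. Define a sawtooth $\tilde g_j$, linear between the nodes $kw$, $k\in\mathbb Z$, by
\be \tilde g_j(kw)=g_j(kw)+(-1)^k\rho. \ee
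Then $\tilde h_j=\sqrt{1+U_j^2}\,\tilde g_j$ differs from $h_j$ by at most $\sqrt2(\rho+\delta)\le2\rho$. The added teeth have zero mean between consecutive nodes. Hence $\tilde R_j\to R_j$ uniformly on bounded sets as $w\to0$.

Choose a partition $\{t_i\}$ such that on each $[t_i,t_{i+1}]$ every $z_j$ varies by less than $w$ and $\xi$ by at most $\delta$. Put $\xi_i=\xi(t_i)$. A {\it cell} is a product of intervals $[k_jw,(k_j+1)w]$, one for each level. Let $C_i$ be the cell with $k_j=\lfloor z_j(t_i)/w\rfloor$. Join $C_i$ to $C_{i+1}$ by a chain of cells, changing one index at a time, each at most once and by one unit.

Let $C$ belong to this chain. The two nodes bounding its $j$th side lie within $2w$ of $z_j(t_i)$. So the values of $\tilde g_j$ at these nodes lie within $2\delta$ of $\nu_j\cdot\xi_i+\rho$ and $\nu_j\cdot\xi_i-\rho$, in some order. Let $\Pi(C)$ be the set of $\xi\in\mathbb R^2$ such that $\nu_j\cdot\xi$ lies between these two values for every $j$. It is convex. It contains the disc of radius $\rho-2\delta$ about $\xi_i$, and in particular the point $\xi_{i+1}$. Each $\xi\in\Pi(C)$ determines a unique $z\in C$ with $\tilde g_j(z_j)=\nu_j\cdot\xi$ for all $j$, and $z$ is an affine function of $\xi$.

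Two consecutive cells $C,C'$ share a face $z_j=kw$. Write $\tilde g_j(kw)=\nu_j\cdot\xi_i+\tau$, where $|\tau|\le\rho+2\delta$, and put $\xi^*=\xi_i+\tau\nu_j$. For $j'\ne j$,
\be |\nu_{j'}\cdot(\xi^*-\xi_i)|\le(1-\gamma)(\rho+2\delta)\le\rho-2\delta. \label{access}\ee
Thus $\xi^*$ lies in $\Pi(C)\cap\Pi(C')$, and it determines the same $z$ in both cells. We can pass continuously from $C$ to $C'$, with zero defect, by moving $\xi$ from $\xi_i$ to $\xi^*$ and back.

During $[t_i,t_{i+1}]$, do this along the whole chain, and then move $\xi$ straight to $\xi_{i+1}$ within $\Pi(C_{i+1})$. The resulting continuous path has zero defect and satisfies $|\tilde\xi-\xi|\le\rho+3\delta\le2\rho$ and $|\tilde z_j-z_j|\le3w$. For small $w$, the $z_j$ and the totals therefore change by at most $\eta$. QED.

\medskip
Inequality (\ref{access}) is where the second multiplier is used. It lets one level cross a tooth while all the others stay on theirs.

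\subsection{Correcting the totals}

\stat{Lemma 3} {\it Given six levels, $r>0$ and $\delta\in(0,1]$, there is $\eta>0$ with the following property. Let $\xi(t)$ be continuous with $|\xi|\le2$, and let $\sigma_0,\sigma_1,\sigma_2$ be continuous functions bounded by $\eta$. Then there is a configuration on these levels with this $\xi$, with totals $(\sigma_0,\sigma_1,\sigma_2)$, with defect at most $\delta$, and with $|z_j|\le r$ and $|h_j|\le4$.}

\medskip\noindent{\it Proof.} Put $c_j=\kappa/\prod_{i\ne j}(U_j-U_i)$, with $\kappa>0$ so small that $4|c_j|\le r$. These are divided-difference weights, so $\sum_jc_jU_j^k=0$ for $0\le k\le4$.

The form $[b,b']=\sum_jc_jb_jb_j'$ on $\mathbb R^6$ is nondegenerate. It vanishes on the span of the independent vectors $e_k=(U_j^k)_j$, $k=0,1,2$. Choose $w_0,w_1,w_2$ with $[w_i,e_k]=\delta_{ik}$, and put $v_i=w_i-\frac12\sum_k[w_i,w_k]e_k$. Then $[v_i,e_k]=\delta_{ik}$ and $[v_i,v_k]=0$. Define
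\be d=\sigma_0v_0+\sigma_1v_1+\eta^{1/2}v_2+\eta^{-1/2}(\sigma_2-a\sigma_0-\beta\sigma_1)\,e_2. \ee
Since $d=O(\eta^{1/2})$, we have $|d_j|\le\delta$ for small $\eta$.

Put $y=ae_0+\beta e_1$ and $z_j=c_j(y_j+d_j)$. Let $h_j(z)$ be $z/c_j$ truncated to $[-4,4]$. As $|y_j+d_j|\le4$, we have $|z_j|\le r$ and $h_j(z_j)=y_j+d_j$, so the defect is at most $\delta$. The totals are
\be [d,e_0]=\sigma_0,\qquad[d,e_1]=\sigma_1,\qquad\tfrac12[y+d,y+d]=[y,d]+\tfrac12[d,d]=\sigma_2. \ee
QED.

\subsection{Proof of Theorem 2}

Let $\rho_n=2^{-n}$, and let $\gamma_n$ be the constant of Lemma 2 for the first $6n$ levels. Let $\eta_{n-1}$ be given by Lemma 3 for the levels $6n-5,\dots,6n$, with $r=m_{6n}/8$ and $\delta=\gamma_n\rho_n/4$. Decreasing these numbers if necessary, we may assume $\eta_n\to0$. Choose $c>0$ so large that $e=E/c$ and $s=S/c$ are bounded by $\eta_0$. Our target for the totals is $(0,e,s)$.

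Start with no levels and $\xi=0$. Before stage $n$ we have a configuration on $6(n-1)$ levels with zero defect, with $|\xi|\le\sum_{k<n}2\rho_k\le2$, and with totals within $\eta_{n-1}$ of the target. Add six levels by Lemma 3 so that the totals equal the target. The defect is now at most $\gamma_n\rho_n/4$. Remove it by Lemma 2, with $\rho=\rho_n$ and $\eta=\min\{\eta_n,2^{-n}m_{6n}/8\}$. This completes stage $n$.

The changes are summable, so $\xi$ and each $z_j$ and $h_j$ converge uniformly. Throughout, $|z_j|\le m_j/4$ and $|h_j|\le6$. In the limit $h_j(z_j)=a+\beta U_j$ for every $j$. By dominated convergence the totals equal $(0,e,s)$.

The intervals $|p-m_j|\le m_j/4$ are disjoint, and the gap below the $j$th has length $m_j/8$. Put $R(p)=R_j(p-m_j)$ on the $j$th interval. There $|R|\le3m_j/2$ and $|R'|\le6$. Hence cubic Hermite interpolation fills the gaps with a uniformly bounded derivative. Extend $R$ linearly beyond the first interval, and put $R(0)=0$.

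The functions $p_j=m_j+z_j$ sum to one and are stationary. Their entropy is $s$ and their energy is $\bar U+e$, where $\bar U=\sum_jm_jU_j$. Finally replace $R$ by $cR$, $U_j$ by $c(U_j-\bar U)$, and $a$ by $c(a+\beta\bar U)$. QED.

\subsection{Failure at fixed temperature without trace form}

The same construction shows that Corollary 2 needs its hypothesis on the $J_j$. Run it on the levels $j\ge4$, with target $(0,\epsilon t,-3\epsilon t)$ and $\epsilon>0$ small. Then add $3U_j$ to each $h_j$ and $3$ to $\beta$. Stationarity is preserved, $1\le\beta\le5$, and the totals become $(0,\epsilon t,0)$.

On the levels $j=1,2,3$ put $c_j=2\kappa/\prod_{i\ne j}(U_j-U_i)$, the product running over these three levels. Put $h_j(z)=z/c_j$ and $z_j=c_j(a+\beta U_j)$, with $\kappa>0$ so small that $|z_j|\le m_j/4$. These levels add $(0,2\kappa\beta,\kappa\beta^2)$ to the totals. Assembling $R$ as before, we obtain
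\be J=\sum_jR(p_j)=\kappa\beta^2,\qquad\mU=\bar U+\epsilon t+2\kappa\beta. \ee
Now take the entropy $F=\sqrt J=\sqrt\kappa\,\beta$. Since $\partial F/\partial p_j=(a+\beta U_j)/(2\sqrt\kappa\,\beta)$, every member of the family is stationary for $F$ at the same inverse temperature $b=1/(2\sqrt\kappa)$. The first law would make $F-b\mU$ constant. Instead,
\be F-b\mU=-b\,(\bar U+\epsilon t). \ee

\section{Conclusions}

For $C^1$ entropies of trace form, the first law does not depend on differentiability of the stationary distribution, on concavity, on optimality or on the number of states. It follows from normalization, pointwise continuity with domination, and bounded variation of a continuous $\beta$. Pointwise continuity cannot be replaced by continuity in $L^1$. Bounded variation cannot be dropped, since then any energy--entropy curve occurs. For entropies lacking trace form the law holds when the underlying integrals also have bounded variation, and it can fail otherwise.

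Two matters are not settled here. Theorem 1 does not cover functionals containing derivatives of $f$, such as Fisher's information. The construction in Theorem 2 uses infinitely many levels, and we do not know whether an entropy of trace form can violate (\ref{intlaw}) with finitely many.

\begin{thebibliography}{99}
\bibitem{PPR} A. R. Plastino, A. Plastino, M. C. Rocca, {\it Features of constrained entropic functional variational problems}, arXiv preprint (August 2018).
\bibitem{PP} A. Plastino, A. R. Plastino, Phys. Lett. A {\bf 226} (1997) 257.
\bibitem{Mendes} R. S. Mendes, Physica A {\bf 242} (1997) 299.
\bibitem{Curado} E. M. F. Curado, Braz. J. Phys. {\bf 29} (1999) 36.
\bibitem{Yamano} T. Yamano, {\it On the robust thermodynamical structures against arbitrary entropy form and energy mean value}, arXiv:cond-mat/0009078.
\bibitem{SMW} A. M. Scarfone, H. Matsuzoe, T. Wada, Phys. Lett. A {\bf 380} (2016) 3022.
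\bibitem{MS} P. Milgrom, I. Segal, Econometrica {\bf 70} (2002) 583.
\bibitem{CM} I. Csisz\'ar, F. Mat\'u\v s, Kybernetika {\bf 48} (2012) 637.
\bibitem{BY} J. Blot, H. Yilmaz, {\it Envelope theorems for static optimization and calculus of variations}, arXiv:2108.10571.
\bibitem{BPT} J. Bolte, E. Pauwels, C. Traor\'e, {\it The adjoint state method for parametric definable optimization without smoothness or uniqueness}, arXiv:2603.26503.
\bibitem{DT} L. L. B. Dognini, C. Tsallis, {\it A closer look on the influence of constraints upon the optimization of the nonadditive entropic functional $S_q$}, arXiv:2605.08860.
\bibitem{Whitney} H. Whitney, Duke Math. J. {\bf 1} (1935) 514.
\bibitem{Grinberg} E. L. Grinberg, Amer. Math. Monthly {\bf 92} (1985) 733; J. Ferrera, {\it An elementary example of Sard's theorem sharpness}, arXiv:2202.08000.
\bibitem{Kupka} I. Kupka, Proc. Amer. Math. Soc. {\bf 16} (1965) 954.
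\bibitem{AK} R. Abeyaratne, J. K. Knowles, J. Mech. Phys. Solids {\bf 38} (1990) 345.
\bibitem{KP} M. A. Krasnosel'skii, A. V. Pokrovskii, {\it Systems with Hysteresis} (Springer, Berlin, 1989).
\bibitem{KLRS} \L. Kruk, J. Lehoczky, K. Ramanan, S. Shreve, Ann. Probab. {\bf 35} (2007) 1740.
\bibitem{Loch} R. M. \L ochowski, {\it Pathwise stochastic integration with finite variation processes uniformly approximating c\`adl\`ag processes}, arXiv:1211.3868.
\bibitem{RV} F. Russo, P. Vallois, Probab. Theory Relat. Fields {\bf 97} (1993) 403.
\bibitem{Choquet} G. Choquet, Mathematica (Timi\c soara) {\bf 20} (1944) 29.
\bibitem{CT} E. M. F. Curado, C. Tsallis, J. Phys. A {\bf 24} (1991) L69.
\bibitem{TMP} C. Tsallis, R. S. Mendes, A. R. Plastino, Physica A {\bf 261} (1998) 534.
\bibitem{Nash} J. Nash, Ann. of Math. {\bf 60} (1954) 383.
\bibitem{Whittaker} J. V. Whittaker, Canad. J. Math. {\bf 18} (1966) 873.
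\end{thebibliography}
\end{document}
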